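\documentclass[reqno]{amsart}
\usepackage{amssymb, amsmath}
\usepackage{mathrsfs}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\seq}{\subseteq}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\PH}{\mathscr{P}}
\DeclareMathOperator{\C}{C}
\DeclareMathOperator{\coz}{coz}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}

\title[Finite rank and the SV property]{Finite rank does not imply the SV property: minimal spectra, projectable hulls, and valuation quotients of $\C(X)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

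\thanks{2020 {\it Mathematics Subject Classification.} Primary: 06F25, 54C40. Secondary: 06F20, 13F30, 54D35, 54G05.}
\keywords{Ring of continuous functions, Minimal prime ideal, Finite rank, SV-space, Valuation domain, $F$-space, Projectable hull, Maximal topology.}

\begin{document}

\begin{abstract}
A compact Hausdorff space $X$ has \emph{finite rank} if there is a finite bound on the number of minimal primes inside a maximal ideal of $\C(X)$. It is an \emph{SV-space} if $\C(X)/P$ is a valuation domain for every prime $P$. In 1994 Henriksen, Larson, Mart\'inez and Woods proved that SV-spaces have finite rank, and asked about the converse. We answer their question in the negative, in ZFC, by constructing a compactification of the integers that has rank $2$ and is not an SV-space. We also determine exactly what finite rank lacks. A space of finite rank is an SV-space if, and only if, no bounded continuous function on a cozero set fails to extend at a set of points that is both dense and codense in some non-empty closed set. In that case each bounded quotient $f/g$ can be patched together from $n$ elements of $\C(X)$, where $n$ is the rank, and this number is optimal. In terms of lattice-groups, the results say when division can be carried out in the projectable hull of $\C(X)$, and show that finite fibres of the minimal spectrum over the maximal one are not enough.
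\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}
In 1956, Gillman and Henriksen \cite{GH} introduced \emph{$F$-spaces}, the spaces $X$ for which every finitely generated ideal of the ring $\C(X)$ of continuous real-valued functions is principal. The condition can be read in two quite different ways \cite[14.25]{GJ}. It says that each maximal ideal of $\C(X)$ contains exactly one minimal prime. It also says that $f$ is a multiple of $g$ whenever $0\leq f\leq g$. The first reading concerns the shape of the prime spectrum, and the second concerns division. Each has a natural finite version, and this paper is about whether the two finite versions are still equivalent.

\begin{notation}
Unless we say otherwise, $X$ is a non-empty compact Hausdorff space. For $x\in X$ and $f\in\C(X)$ we put $M_x:=\{h\in\C(X)\mid h(x)=0\}$ and $\coz f:=\{y\in X\mid f(y)\neq0\}$. The cozero sets of $X$ are its open $\sigma$-compact subsets. We write $\C^*(U)$ for the bounded continuous real-valued functions on $U$, and $\N:=\{1,2,\ldots\}$.
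\end{notation}

The \emph{rank} $\rk(x)$ of a point $x\in X$ is the number of minimal primes contained in $M_x$. The rank of $X$ is the supremum of the ranks of its points. The space $X$ is an \emph{SV-space} if $\C(X)/P$ is a valuation domain for every prime ideal $P$: of any two elements, one divides the other. Equivalently (Lemma \ref{l:sv}), whenever $0\leq f\leq g$ there are finitely many $h_i\in\C(X)$ such that
\begin{equation}\label{eq:product}
(f-h_1g)(f-h_2g)\cdots(f-h_kg)=0 .
\end{equation}

Valuation quotients of $\C(X)$ were studied by Cherlin and Dickmann \cite{CD}, and SV-spaces were introduced by Henriksen and Wilson \cite{HW}. In 1994, Henriksen, Larson, Mart\'inez and Woods \cite{HLMW} proved that every compact SV-space has finite rank. They left open, already in their abstract, the question of the converse:
\begin{quote}
\emph{Is every compact space of finite rank an SV-space?}
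\end{quote}
Larson subsequently showed that a compact SV-space need not be a finite union of compact $F$-spaces \cite{L03}, and investigated conditions under which finite rank suffices \cite{L07,L16}; her survey \cite{L10} covers the subject up to 2010. The two notions have also been developed for general commutative rings by Schwartz \cite{Sch}, and model-theoretically by Palomino Piepenborn \cite{PP}. To our knowledge the question has remained open.

The question belongs equally to the theory of Archimedean lattice-groups. Let $Z_G$ be the space of minimal primes of $G:=\C(X)$, and let $\lambda\colon Z_G\to X$ send a minimal prime to the point whose maximal ideal contains it. Ball, Marra, McNeill and Pedrini \cite{BMMP} used $\lambda$ and Freudenthal's Spectral Theorem to construct the projectable hull $\PH(G)$: it consists of the functions obtained by patching finitely many elements of $G$ over a compactification of $Z_G$. The rank of $x$ is the size of the fibre $\lambda^{-1}(x)$. We shall see in Lemma \ref{l:hull} that $X$ is an SV-space exactly when $e$ is a multiple of $e'$ for all $0\leq e\leq e'$ in $\PH(G)$. Thus one is asking whether a bound on the fibres of $\lambda$ forces the projectable hull to be closed under bounded division.

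Our main result, Theorem \ref{t:main}, is that it does not: \emph{there is a compactification of a countable discrete space that has rank $2$ and is not an SV-space}. The failure even occurs at a point of rank $1$. The ring has a one-line description. For a suitable countable space $T$ and any free ultrafilter $u$ on $\N$, it is
\begin{equation}\label{eq:ring}
\bigl\{f\in\ell^\infty(T\times\N)\bigm| t\mapsto \lim\nolimits_{k\to u}f(t,k)\text{ is continuous on }T\bigr\}.
\end{equation}
The space $T$ is due to van Douwen \cite{vD}, who used it to map $\beta\N$ at most two-to-one onto a space without isolated points; see also \cite{Dow,DvM}. We recall its construction in Section \ref{s:construction}. No set-theoretic hypothesis beyond ZFC is used.

We also show that the mechanism behind this example is the only possible one. Following Larson \cite{L07}, call $x\in X$ a \emph{rift} of $\varphi\in\C^*(U)$, where $U$ is a cozero set, if $\varphi$ has no continuous extension to $U\cup\{x\}$. Theorem \ref{t:char} says that \emph{a compact space of finite rank $n$ is an SV-space if, and only if, no set of rifts is dense and codense in a non-empty closed set; and in that case \eqref{eq:product} can always be achieved with $k=n$}. For $n=1$ this is the classical equivalence with which we began. Together with the theorem of \cite{HLMW}, it characterises all compact SV-spaces. The proof rests on the observation, made in Section \ref{s:order}, that over an $F$-space a certain strict order remains transitive when one passes to its topological closure.

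\begin{remark}\label{r:conflict}
The abstract of \cite{L07} states that a compact space of finite rank is an SV-space provided that all its sets of rifts are $F$-spaces. Our example satisfies this hypothesis (Remark \ref{r:larson}), so that statement cannot hold as it stands. Theorem \ref{t:char} supplies a replacement. We use only terminology from \cite{L07}. Section \ref{s:construction} is independent of Sections \ref{s:order} and \ref{s:char}, and can be checked directly after Section \ref{s:prelim}.
\end{remark}

\section{Preliminaries}\label{s:prelim}
The first three lemmas of this section are known in substance; see \cite{GJ,HW,HLMW,Sch}. We prove them in the form in which they are needed.

\subsection{$F$-spaces}
A Tychonoff space is an $F$-space if, and only if, disjoint cozero sets are completely separated. In the compact case this means that they have disjoint closures. Every extremally disconnected space, such as $\beta\N$, is an $F$-space. We shall use the theorem of Gillman and Henriksen that \emph{$\beta U\setminus U$ is a compact $F$-space whenever $U$ is locally compact and $\sigma$-compact} \cite[14.27]{GJ}.

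\begin{lemma}\label{l:F}
Let $B$ and $B'$ be $\sigma$-compact subsets of a compact $F$-space $Y$. If $\cl B\cap\cl B'\neq\varnothing$, then $B\cap\cl B'\neq\varnothing$ or $\cl B\cap B'\neq\varnothing$.
\end{lemma}
\begin{proof}
Suppose both intersections are empty. Summing a series of Urysohn functions, we find $f\geq0$ in $\C(Y)$ that is positive on $B$ and zero on $B'$. Likewise there is $f'\geq 0$ that is positive on $B'$ and zero on $B$. Then $\{f>f'\}\supseteq B$ and $\{f'>f\}\supseteq B'$ are disjoint cozero sets, so their closures are disjoint.
\end{proof}

\subsection{Minimal primes and rank}
A multiplicatively closed subset of $\C(X)$ that omits $0$ is disjoint from some minimal prime. A prime $P$ is minimal if, and only if, each element of $P$ is annihilated by an element outside $P$ \cite{HJ}.

\begin{lemma}\label{l:rank}
Let $x\in X$ and $r\in\N$.
\begin{enumerate}
\item[(a)] We have $\rk(x)\geq r$ if, and only if, $x$ lies in the closure of each of $r$ pairwise disjoint cozero sets.
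\item[(b)] If $q\colon Y\to X$ is a continuous surjection from a compact $F$-space, and $q^{-1}(x)$ is finite, then $\rk(x)\leq|q^{-1}(x)|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose that $x\in\cl\coz g_i$ for $i=1,\ldots,r$, and that $g_ig_j=0$ for $i\neq j$. The set $\{g_i^mh\mid m\geq0,\ h(x)\neq0\}$ is multiplicatively closed and omits $0$. A minimal prime $P_i$ disjoint from it is contained in $M_x$ and omits $g_i$. Hence $P_i$ contains $g_j$ for $j\neq i$, and the $P_i$ are distinct.

Conversely, let $P_1,\ldots,P_r\seq M_x$ be distinct minimal primes. For $i<j$ choose $a_{ij}\in P_j\setminus P_i$, and then $a_{ji}\notin P_j$ with $a_{ij}a_{ji}=0$. The elements $g_i:=\prod_{j\neq i}a_{ij}$ have pairwise disjoint cozero sets, and $g_i\notin P_i$. If $x\notin\cl\coz g_i$, then $hg_i=0$ for some $h\notin M_x$, which is impossible because $P_i$ is prime.

(b) Let $U_1,\ldots,U_r$ be disjoint cozero sets with $x$ in their closures. The sets $\cl q^{-1}(U_i)$ are pairwise disjoint. The image of the $i$th one is closed and contains $U_i$, so each of them meets $q^{-1}(x)$.
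\end{proof}

\subsection{Valuation domains and patching}
\begin{definition}
Let $U\seq X$ be a cozero set. A function $\varphi\in\C^*(U)$ is \emph{patched from} $h_1,\ldots,h_k\in\C(X)$, where $k\geq 1$, if $\varphi(x)\in\{h_1(x),\ldots,h_k(x)\}$ for every $x\in U$.
\end{definition}

\begin{lemma}\label{l:sv}
If $\C(X)/P$ is a valuation domain and $0\leq f\leq g$, then $f-hg\in P$ for some $h\in\C(X)$. Further, the following are equivalent.
\begin{enumerate}
\item[(i)] $X$ is an SV-space.
\item[(ii)] Whenever $0\leq f\leq g$ in $\C(X)$, there are $h_1,\ldots,h_k\in\C(X)$ satisfying \eqref{eq:product}.
\item[(iii)] Each bounded continuous function on a cozero set of $X$ is patched from finitely many elements of $\C(X)$.
\end{enumerate}
Conditions \textup{(ii)} and \textup{(iii)} remain equivalent when the number of functions is fixed in advance.
\end{lemma}
\begin{proof}
For the first assertion we may assume that $g-hf\in P$ for some $h$. Put $h':=h\vee1$. Then $0\leq(h'-h)f\leq|g-hf|$. Prime ideals of $\C(X)$ are absolutely convex \cite[5.5]{GJ}, so $(h'-h)f\in P$, and hence $g-h'f\in P$. As $h'$ is invertible, $f-g/h'\in P$.

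(i $\Rightarrow$ ii) If no product \eqref{eq:product} vanishes, some prime contains no element of the form $f-hg$. This contradicts the first assertion.

(ii $\Rightarrow$ i) Let $P$ be prime and $a,b\in\C(X)$. Since $a\equiv\pm|a|$ and $b\equiv\pm|b|$ modulo $P$, we may assume $a,b\geq0$. Put $m:=a\wedge b$. As $(a-m)(b-m)=0$, we may assume $a\equiv m$. Applying (ii) to $0\leq m\leq b$ gives $a\equiv h_ib$ for some $i$.

(ii $\Leftrightarrow$ iii) Equation \eqref{eq:product} says that $f/g\in\C^*(\coz g)$ is patched from the $h_i$. Conversely, after an affine change of values any $\varphi\in\C^*(U)$ maps into $[0,1]$. It is then of the form $f/g$: take $g\geq0$ with $\coz g=U$, and let $f$ be $\varphi g$ extended by zero.
\end{proof}

\subsection{Division in the projectable hull}
This subsection serves to interpret our results, and is not needed for their proofs. Regard $G:=\C(X)$ as an Archimedean lattice-group with strong unit $1$. It is well known that its minimal primes as a lattice-group are its minimal primes as a ring: both are the sets $\{g\mid\coz g\notin\mathscr U\}$, for $\mathscr U$ an ultrafilter of the lattice of cozero sets.

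We recall the construction in \cite[Sections 3--5]{BMMP}. The sets $\VV(g):=\{P\in Z_G\mid g\in P\}$ generate a Boolean algebra of clopen subsets of $Z_G$, whose Stone space $w_GZ_G$ is a compactification of $Z_G$. Each function $g\circ\lambda$ extends to some $g^\sharp\in\C(w_GZ_G)$. The projectable hull of $G$ is the embedding $g\mapsto g^\sharp$ of $G$ into
\[
\PH(G)=\Bigl\{\,\sum\nolimits_{i=1}^l a_i^\sharp\chi_i\Bigm| a_i\in G\Bigr\},
\]
where $\chi_1,\ldots,\chi_l$ range over the characteristic functions of finite clopen partitions of $w_GZ_G$. The embedding preserves products, so $\PH(G)$ is a ring.

\begin{lemma}\label{l:hull}
The space $X$ is an SV-space if, and only if, whenever $0\leq e\leq e'$ in $\PH(G)$ there is $d\in\PH(G)$ with $e=de'$.
\end{lemma}
\begin{proof}
Let $X$ be an SV-space. Write $e=\sum a_i^\sharp\chi_i$ and $e'=\sum b_i^\sharp\chi_i$ over a common partition. We may replace $a_i$ by $|a_i|\wedge|b_i|$ and $b_i$ by $|b_i|$. It is therefore enough to treat $e=f^\sharp$ and $e'=g^\sharp$ with $0\leq f\leq g$ in $G$. Choose $h_j$ as in \eqref{eq:product}. The sets $\VV(f-h_jg)$ cover $Z_G$, and $(f-h_jg)^\sharp$ vanishes on the closure of the $j$th one. Refining these clopen closures to a partition $(\xi_j)$, we get $f^\sharp=(\sum h_j^\sharp\xi_j)g^\sharp$.

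Conversely, if $f^\sharp=(\sum h_j^\sharp\xi_j)g^\sharp$ for a partition $(\xi_j)$, then $\prod_j(f-h_jg)^\sharp=0$. This yields \eqref{eq:product}, because $\sharp$ is injective.
\end{proof}

\section{Ordering the fibres of a map on an $F$-space}\label{s:order}
In this section we fix a compact $F$-space $Y$, a continuous map $q\colon Y\to X$ whose fibres have at most $n$ points, and a function $\psi\in\C(Y)$.

\begin{definition}
An \emph{edge} is a pair $(y,z)\in Y^2$ such that $q(y)=q(z)$ and $\psi(y)<\psi(z)$. For a closed set $A\seq Y$, we write $y\prec_Az$ if $(y,z)$ lies in the closure of the set of edges with both ends in $A$. A \emph{loop of $A$} is a point $y$ such that $y\prec_Ay$.
\end{definition}

Thus $y\in A$ is a loop of $A$ when each of its neighbourhoods contains both ends of an edge in $A$. The set of edges in $A$ is $\sigma$-compact, being the union over $m\in\N$ of the compact sets on which $\psi(z)-\psi(y)\geq1/m$. Observe also that $y\prec_Az$ implies $q(y)=q(z)$ and $\psi(y)\leq\psi(z)$.

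\begin{lemma}\label{l:transitive}
For each closed $A\seq Y$, the relation $\prec_A$ is transitive.
\end{lemma}
\begin{proof}
Suppose $y_1\prec_Ay_2\prec_Ay_3$, and let $N_1$ and $N_3$ be closed neighbourhoods in $A$ of $y_1$ and $y_3$. Put
\begin{align*}
B&:=\{z\in A\mid (w,z)\text{ is an edge for some }w\in N_1\},\\
B'&:=\{z\in A\mid (z,w)\text{ is an edge for some }w\in N_3\}.
\end{align*}
These sets are $\sigma$-compact, and $y_2$ lies in the closure of both. By Lemma \ref{l:F} there is a point $z\in\cl B\cap\cl B'$ that belongs to $B$ or to $B'$. Since $N_1$ and $N_3$ are compact, there are $w_1\in N_1$ and $w_3\in N_3$, both in the fibre through $z$, with $\psi(w_1)\leq\psi(z)\leq\psi(w_3)$. Since $z\in B\cup B'$, they can be chosen so that one of the inequalities is strict. Then $(w_1,w_3)$ is an edge in $N_1\times N_3$. Hence $y_1\prec_Ay_3$.
\end{proof}

\begin{lemma}\label{l:chains}
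If a closed set $A\seq Y$ has a loop, then for each $j\in\N$ there is a sequence
\begin{equation}\label{eq:chain}
z_0\prec_Az_1\prec_A\cdots\prec_Az_j\quad\text{with}\quad\psi(z_0)<\psi(z_j).
\end{equation}
\end{lemma}
\begin{proof}
We use induction on $j$, for all $A$ simultaneously. For $j=1$ any edge in $A$ will do. Assume the assertion for $j$, and let $y$ be a loop of $A$.

Let $B$ be the set of last terms of the sequences \eqref{eq:chain}, and let $B'$ be the set of first coordinates of edges in $A$. Both sets are $\sigma$-compact, and $y\in\cl B'$. If $N$ is a closed neighbourhood of $y$ in $A$, then $y$ is a loop of $N$, and $\prec_N$ is contained in $\prec_A$. So $N$ meets $B$ by the induction hypothesis. Therefore $y\in\cl B$, and Lemma \ref{l:F} leaves two cases.

Suppose $z\in B\cap\cl B'$. Then $z$ is the last term of a sequence \eqref{eq:chain}, and by compactness $z\prec_Az'$ for some $z'$. We append $z'$ to the sequence, and note that $\psi(z_0)<\psi(z)\leq\psi(z')$.

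Suppose $z\in\cl B\cap B'$. By compactness there is a sequence $z_0\prec_A\cdots\prec_Az_j=z$, and there is an edge $(z,z')$ in $A$. Again we append $z'$, and now $\psi(z_0)\leq\psi(z)<\psi(z')$.
\end{proof}

The next lemma is where the bound on the fibres enters. It says that the loops survive when we discard all fibres that contain no loop.

\begin{lemma}\label{l:persist}
Let $\Lambda$ be the \textup{(}closed\textup{)} set of loops of $Y$, and put $K:=q(\Lambda)$. Then every point of $\Lambda$ is a loop of $q^{-1}(K)$.
\end{lemma}
\begin{proof}
Let $N$ be a closed neighbourhood of $y\in\Lambda$. Then $y$ is a loop of $N$. By Lemma \ref{l:chains} there is a sequence $z_0\prec_N\cdots\prec_Nz_n$ with $\psi(z_0)<\psi(z_n)$. Its $n+1$ terms lie in one fibre, so $z_i=z_l$ for some $i<l$. By Lemma \ref{l:transitive} we have $z_i\prec_Nz_i$, whence $z_i\in\Lambda$. Thus the fibre lies over $K$, and $(z_0,z_n)$ is an edge in $N\cap q^{-1}(K)$.
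\end{proof}

When there are no loops we shall use a topological form of Mirsky's theorem on partitions into antichains. It does not involve $F$-spaces.

\begin{lemma}\label{l:colour}
Let $\prec$ be a closed binary relation on a compact Hausdorff space $W$, and let $m\in\N$. If there is no sequence $z_0\prec z_1\prec\cdots\prec z_m$, then $W$ is a union of $m$ closed sets, none of which contains points $y,z$ with $y\prec z$.
\end{lemma}
\begin{proof}
For $m=1$ the relation is empty. Let $m>1$. Let $E$ be the set of points that have a $\prec$-predecessor, and $F$ the set of first terms of sequences $z_0\prec\cdots\prec z_{m-1}$. These sets are closed by compactness, and disjoint by hypothesis. Choose an open set $O\supseteq E$ with $\cl O\cap F=\varnothing$. The closed set $W\setminus O$ contains no related pair, and the induction hypothesis covers $\cl O$ by $m-1$ further sets.
\end{proof}

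\section{Characterisation of SV-spaces}\label{s:char}
Let $U$ be a cozero set of $X$, and $\varphi\in\C^*(U)$. A number $r$ is a \emph{cluster value} of $\varphi$ at $x\in X$ if $(x,r)$ lies in the closure of the graph of $\varphi$ in $X\times\R$. Since $\varphi$ is bounded, $x$ is a rift of $\varphi$ exactly when $\varphi$ has at least two cluster values at $x$. We write $R(\varphi)$ for the set of rifts. A set $R$ is \emph{dense and codense in} $K$ if $K\cap R$ and $K\setminus R$ are both dense in $K$.

We first prove a dichotomy for a single function.

\begin{theorem}\label{t:dichotomy}
Let $X$ have rank at most $n$, let $U\seq X$ be a cozero set, and let $\varphi\in\C^*(U)$. Then one of the following holds.
\begin{enumerate}
\item[(a)] The function $\varphi$ is patched from $n$ elements of $\C(X)$.
\item[(b)] There is an open interval $I$ such that the set of rifts of the restriction of $\varphi$ to the cozero set $\varphi^{-1}(I)$ is dense and codense in some non-empty closed subset of $X$.
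\end{enumerate}
\end{theorem}
\begin{proof}
Let $q\colon\beta U\to X$ extend the inclusion map, and let $\psi\in\C(\beta U)$ extend $\varphi$. The closure of the graph of $\varphi$ is the image of $\beta U$ under $(q,\psi)$. So the set of cluster values of $\varphi$ at $x$ is
\[
\Phi(x):=\psi(q^{-1}(x)).
\]
We have $q^{-1}(x)=\{x\}$ for $x\in U$, by \cite[6.11]{GJ}.

\begin{claim}
The fibres of $q$ have at most $n$ points.
\end{claim}
\begin{proof}
Distinct points $y_1,\ldots,y_r$ of $q^{-1}(x)$ have pairwise disjoint cozero neighbourhoods $V_i$ in $\beta U$. The sets $V_i\cap U$ are open and $\sigma$-compact, hence cozero in $X$, and $x$ lies in the closure of each. By Lemma \ref{l:rank}, $r\leq n$.
\end{proof}

Section \ref{s:order} therefore applies to the compact $F$-space $Y:=\beta U\setminus U$, with the restrictions of $q$ and $\psi$. Every fibre of $q$ with more than one point is contained in $Y$. The two claims that follow prove the theorem.

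\begin{claim}
If $Y$ has no loops, then \textup{(a)} holds.
\end{claim}
\begin{proof}
The relation $\prec_Y$ is irreflexive, and it is transitive by Lemma \ref{l:transitive}. The terms of a sequence $z_0\prec_Y\cdots\prec_Yz_n$ would thus be $n+1$ distinct points of one fibre, so there is no such sequence. Regard $\prec_Y$ as a closed relation on $\beta U$. Lemma \ref{l:colour} gives closed sets $C_1,\ldots,C_n$ that cover $\beta U$ and contain no edges. Hence $\psi=h_i\circ q$ on $C_i$, for some function $h_i$ on $q(C_i)$. This function is continuous because $C_i\to q(C_i)$ is a quotient map, and it extends to $X$ by Tietze's theorem. Each $x\in U$ lies in some $C_i$, and then $\varphi(x)=h_i(x)$.
\end{proof}

\begin{claim}
If $Y$ has a loop, then \textup{(b)} holds.
\end{claim}
\begin{proof}
Let $\Lambda$ and $K\neq\varnothing$ be as in Lemma \ref{l:persist}. For $j\in\N$ and $\varepsilon>0$ consider the closed set
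\[
E(j,\varepsilon):=\{x\in K\mid\Phi(x)\text{ contains $j$ numbers at mutual distances}\geq\varepsilon\}.
\]
We have $E(1,\varepsilon)=K$, and $E(j,\varepsilon)=\varnothing$ for $j>n$. Let $j$ be the largest integer for which some $E(j,\varepsilon)$ has non-empty interior in $K$. Fix such an $\varepsilon$, and call the interior $W_0$. The sets $E(j+1,1/m)$, $m\in\N$, are nowhere dense in $K$. By the Baire Category Theorem,
\[
K_0:=\{x\in K\mid|\Phi(x)|\leq j\}\quad\text{is dense in }K.
\]

Pick $x_0\in W_0\cap K_0$. Then $\Phi(x_0)=\{r_1,\ldots,r_j\}$, and the intervals $I_i:=(r_i-\varepsilon/2,\,r_i+\varepsilon/2)$ are pairwise disjoint. By compactness, $x_0$ has a relatively open neighbourhood $W\seq W_0$ in $K$ such that $\Phi(x)\seq I_1\cup\cdots\cup I_j$ for all $x\in W$. No $I_i$ contains two numbers at distance $\geq\varepsilon$. As $W\seq E(j,\varepsilon)$, it follows that $\Phi(x)$ meets every $I_i$ for all $x\in W$. Consequently the sets
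\[
R_i:=\{x\in W\mid|\Phi(x)\cap I_i|\geq2\}
\]
are disjoint from $K_0$.

Now let $x\in W$. Choose $y\in\Lambda$ with $q(y)=x$, and $i$ with $\psi(y)\in I_i$. By Lemma \ref{l:persist}, every neighbourhood of $y$ contains an edge lying over $K$. If the neighbourhood is small enough, the edge lies over $W$ and $\psi$ maps both its ends into $I_i$. Hence $x\in\cl R_i$. So $W$ is covered by the finitely many sets $\cl R_i$, and one of them contains a non-empty relatively open set $W'\seq W$. For this $i$, the set $R_i$ is dense and codense in $W'$.

Let $\varphi'$ be the restriction of $\varphi$ to $\varphi^{-1}(I_i)$. Its set of cluster values at $x$ lies between $\Phi(x)\cap I_i$ and $\Phi(x)\cap\cl I_i$. For $x\in W$ these two sets coincide, because the endpoints of $I_i$ lie in none of the intervals $I_1,\ldots,I_j$. Therefore $R(\varphi')\cap W=R_i$, and $R(\varphi')$ is dense and codense in $\cl W'$.
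\end{proof}
This completes the proof.
\end{proof}

\begin{theorem}\label{t:char}
For a compact Hausdorff space $X$ of finite rank $n$, the following are equivalent. Here $\varphi$ ranges over the bounded continuous functions on cozero sets of $X$.
\begin{enumerate}
\item[(i)] $X$ is an SV-space.
\item[(ii)] Whenever $0\leq f\leq g$ in $\C(X)$, there are $h_1,\ldots,h_n\in\C(X)$ such that $\prod_{i=1}^n(f-h_ig)=0$.
\item[(iii)] Each $R(\varphi)$ is a finite union of locally closed sets.
\item[(iv)] No $R(\varphi)$ is dense and codense in a non-empty closed subset of $X$.
\end{enumerate}
The number of factors in \textup{(ii)} cannot be lowered.
\end{theorem}
\begin{proof}
(ii $\Rightarrow$ i) is part of Lemma \ref{l:sv}.

(i $\Rightarrow$ iii) By the same lemma, $\varphi\in\C^*(U)$ is patched from some $h_1,\ldots,h_k$. Put $F_i:=\cl\{x\in U\mid\varphi(x)=h_i(x)\}$. The cluster values of $\varphi$ at $x$ are the numbers $h_i(x)$ for which $x\in F_i$. Hence
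\[
R(\varphi)=\bigcup_{i<l}F_i\cap F_l\cap\coz(h_i-h_l).
\]

(iii $\Rightarrow$ iv) If a finite union of locally closed subsets of $K\neq\varnothing$ is dense in $K$, then one of them is somewhere dense in $K$. Being open in its closure, it has non-empty interior in $K$.

(iv $\Rightarrow$ ii) Alternative (b) of Theorem \ref{t:dichotomy} is excluded, so each $\varphi$ is patched from $n$ functions. Now apply Lemma \ref{l:sv}.

Finally, Lemma \ref{l:rank} gives disjoint cozero sets $U_1,\ldots,U_n$ whose closures have a common point. The function equal to $i$ on $U_i$ has $n$ cluster values at that point, so it is not patched from fewer than $n$ functions.
\end{proof}

\begin{remark}
The last paragraph of the proof does not use the finiteness of the rank. Thus, among all compact spaces, the single first-order sentence (ii) holds in $\C(X)$ if, and only if, $X$ is an SV-space of rank at most $n$.
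\end{remark}

\section{Construction of a space of rank two that is not SV}\label{s:construction}
A set is \emph{crowded} if it has no isolated points as a subspace; we allow the empty set. In a Hausdorff space, unions and closures of crowded sets are crowded, and so are their relatively open subsets and their dense subsets. The next two lemmas are due to van Douwen \cite{vD}, up to a small adjustment in the second. We include proofs so that the example can be verified without other sources.

\begin{lemma}\label{l:vD}
There is a countably infinite, crowded, zero-dimensional Hausdorff space $S$ with the following properties.
\begin{enumerate}
\item[(a)] Disjoint crowded subsets of $S$ have disjoint closures.
\item[(b)] Every subset of $S$ that has no non-empty crowded subset is closed and discrete.
\end{enumerate}
\end{lemma}
\begin{proof}
By Zorn's Lemma there is a topology on the rationals that is maximal among the crowded zero-dimensional refinements of the usual one. Call the resulting space $Q$. If $C$ and $Q\setminus C$ are both crowded, their topological sum is again such a refinement, so $C$ is clopen. In particular, the closure of a crowded set is clopen.

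Let $C$ and $C'$ be disjoint crowded sets, and put $W:=\cl C\cap\cl C'$. Then $W$ is clopen, and both $C\cap W$ and $C'\cap W$ are dense in $W$. So $C\cap W$ is crowded, and so is its complement, which is dense in $Q$. Hence $C\cap W$ is open. It is contained in $\cl C'$ and misses $C'$, so it is empty. Thus $W=\varnothing$. This proves (a) for $Q$, and therefore for all its subspaces.

Let $S$ be the set of points of $Q$ that are not accumulation points of any discrete subset of $Q$. We show that $S$ is dense. Suppose that a non-empty open set $W_\varnothing$ misses $S$, and pick $x_\varnothing\in W_\varnothing$. We choose points $x_s$ and open sets $W_s\ni x_s$ recursively, for all finite sequences $s$ of positive integers. Given $x_s\in W_s\seq W_\varnothing$, there is an infinite discrete subset of $W_s\setminus\{x_s\}$ with $x_s$ in its closure. Enumerate it without repetitions as $\{x_{sk}\mid k\in\N\}$. Since it is countable and $Q$ is zero-dimensional, its points have pairwise disjoint open neighbourhoods $W_{sk}\seq W_s\setminus\{x_s\}$.

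The points $x_s$ are distinct, and each lies in the closure of $\{x_{sk}\mid k\in\N\}$, hence also in that of $\{x_{skl}\mid k,l\in\N\}$. So the points with $s$ of even length, and those with $s$ of odd length, form two disjoint non-empty crowded sets with the same closure. This contradicts (a).

Thus $S$ is dense, hence crowded and infinite. If $A\seq S$ has no non-empty crowded subset, then the set $D$ of its isolated points is dense in $A$. Being discrete, $D$ is closed in $S$. Hence $A=D$, which proves (b).
\end{proof}

Fix $s_0\in S$, and put $T:=S\setminus\{s_0\}$. Fix an ultrafilter $v$ on the set $T$ that converges to $s_0$ in $S$. For ultrafilters $r,r'$ on the set $T$, write $r\sim r'$ if $\lim_rH=\lim_{r'}H$ for all $H\in\C^*(T)$. This says that $r$ and $r'$ converge to the same point of $\beta T$.

\begin{lemma}\label{l:two}
Each $\sim$-class has at most two elements. The ultrafilter $v$ contains no discrete set, and its class is $\{v\}$.
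\end{lemma}
\begin{proof}
Call an ultrafilter \emph{discrete} if it contains a discrete set. By Lemma \ref{l:vD}(b), two distinct discrete ultrafilters contain disjoint closed sets. By the same property, every subset of $T$ is the union of its largest crowded subset and a discrete set. So two distinct non-discrete ultrafilters contain disjoint crowded sets, and these have disjoint closures by Lemma \ref{l:vD}(a). The space $T$ is countable and regular, hence normal. By Urysohn's Lemma, each class contains at most one ultrafilter of each kind.

A discrete set $D\seq T$ is closed in $S$, so it misses a clopen neighbourhood $V$ of $s_0$. As $V\cap T\in v$, we have $D\notin v$. Moreover, the characteristic function of $V\cap T$ shows that $v$ is not equivalent to any ultrafilter containing $D$.
\end{proof}

Let $\Omega:=T\times\N$, with the discrete topology, and fix a free ultrafilter $u$ on $\N$. For $f\in\ell^\infty(\Omega)$ define $\overline f\in\ell^\infty(T)$ by
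\[
\overline f(t):=\lim_{k\to u}f(t,k).
\]
The map $f\mapsto\overline f$ is a contractive unital homomorphism of algebras. Therefore the set \eqref{eq:ring}, namely
\[
G:=\{f\in\ell^\infty(\Omega)\mid\overline f\in\C^*(T)\},
\]
is a closed unital subalgebra of $\ell^\infty(\Omega)=\C(\beta\Omega)$. Identify two points of $\beta\Omega$ when all members of $G$ have the same limit along them, and let
\[
q\colon\beta\Omega\to X
\]
be the quotient map. Then $X$ is compact Hausdorff, and $G=\C(X)$ by the Stone--Weierstrass Theorem. The characteristic function of each point of $\Omega$ lies in $G$, so $q$ embeds $\Omega$ as a dense set of isolated points of $X$.

\begin{theorem}\label{t:main}
The compactification $X$ of the countable discrete space $\Omega$ has rank $2$, and is not an SV-space. More precisely, there is a point $x_0\in X$ such that $M_{x_0}$ contains exactly one minimal prime $P$, and $\C(X)/P$ is not a valuation domain.
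\end{theorem}
\begin{proof}
For $A\seq\Omega$ and $t\in T$ put $A_t:=\{k\mid(t,k)\in A\}$. For an ultrafilter $r$ on $T$, let
\[
r\otimes u:=\{A\seq\Omega\mid\{t\mid A_t\in u\}\in r\}.
\]
This is an ultrafilter on $\Omega$, and $\lim_{r\otimes u}f=\lim_r\overline f$ for all $f\in\ell^\infty(\Omega)$.

\begin{claim}\label{c:fibres}
We have $q(r\otimes u)=q(r'\otimes u)$ if, and only if, $r\sim r'$. The map $q$ makes no other identifications.
\end{claim}
\begin{proof}
Every $H\in\C^*(T)$ equals $\overline f$ for the function $f(t,k):=H(t)$ in $G$. This gives the first assertion.

Call $A\seq\Omega$ \emph{thin} if $A_t\notin u$ for all $t$. The characteristic function $\chi_A$ of a thin set satisfies $\overline{\chi_A}=0$, so it lies in $G$. Suppose that $p\in\beta\Omega$ contains a thin set, and that $p'\neq p$. Subsets of thin sets are thin, so some thin set belongs to $p$ and not to $p'$. Hence $q(p)\neq q(p')$.

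Suppose instead that $p$ contains no thin set, and let $r:=\{B\seq T\mid B\times\N\in p\}$. Given $A\in p$, put $B:=\{t\mid A_t\in u\}$. The set $A\setminus(B\times\N)$ is thin, so $B\times\N\in p$, that is, $A\in r\otimes u$. Hence $p=r\otimes u$.
\end{proof}

Put $p_0:=v\otimes u$ and $x_0:=q(p_0)$. By Claim \ref{c:fibres} and Lemma \ref{l:two}, the fibres of $q$ have at most two points, and $q^{-1}(x_0)=\{p_0\}$. By Lemma \ref{l:rank}(b), the rank of $X$ is at most $2$, and $\rk(x_0)=1$.

The rank of $X$ is exactly $2$. Indeed, let $t\in T$, and identify $t$ with its principal ultrafilter. As $T$ is crowded, some free ultrafilter $r$ converges to $t$. The point $q(t\otimes u)=q(r\otimes u)$ lies in the closures of the disjoint cozero sets $\{t\}\times\N$ and $(T\setminus\{t\})\times\N$.

Now choose a function $a\colon T\to(0,1]$ such that $\{t\mid a(t)>\varepsilon\}$ is finite for each $\varepsilon>0$. Define
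\[
g(t,k):=\frac1k,\qquad f(t,k):=\frac{a(t)}k .
\]
Since $\overline f=\overline g=0$, both functions lie in $G$, and $0\leq f\leq g$. Put
\[
P:=\{h\in G\mid h\text{ vanishes on some member of }p_0\}.
\]
This is a prime ideal contained in $M_{x_0}$. If $h\in P$ vanishes on $A\in p_0$, then $g\chi_A\in G\setminus P$ annihilates $h$. So $P$ is minimal, and it is the only minimal prime in $M_{x_0}$.

\begin{claim}\label{c:nodivision}
No $h\in G$ agrees with the function $(t,k)\mapsto a(t)$ on a member of $p_0$.
\end{claim}
\begin{proof}
Suppose that $h$ does. By the definition of $v\otimes u$, the set $B:=\{t\in T\mid\overline h(t)=a(t)\}$ belongs to $v$. Let $t\in B$. Since $\overline h$ is continuous, $\{s\mid\overline h(s)>a(t)/2\}$ is a neighbourhood of $t$. It contains only finitely many points of $B$, by the choice of $a$. Therefore $B$ is discrete, contrary to Lemma \ref{l:two}.
\end{proof}

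Since $g$ has no zeros on $\Omega$, Claim \ref{c:nodivision} says that $f-hg\notin P$ for all $h\in G$. By Lemma \ref{l:sv}, $G/P$ is not a valuation domain.
\end{proof}

\section{Examples}\label{s:ex}
Example \ref{ex:main} computes the projectable hull and the obstruction of Theorem \ref{t:char} for the space just constructed. Example \ref{ex:everywhere} shows that the same failure can be produced from any infinite compact $F$-space. Example \ref{ex:sequence} shows that Theorem \ref{t:char} needs its hypothesis on the rank.

\begin{example}\label{ex:main}
We keep the notation of Section \ref{s:construction}, and put $\varphi(t,k):=a(t)$ on the cozero set $\Omega$.

For $p\in\beta\Omega$, the functions in $G$ that vanish on a member of $p$ form a minimal prime $P_p$, by the argument given for $p_0$. These are all the minimal primes. Indeed, a minimal prime $P'$ omits $g$, which is not a zero divisor. Then $p:=\{A\mid g\chi_A\notin P'\}$ is an ultrafilter, and $P_p\seq P'$. It follows that $Z_G=w_GZ_G=\beta\Omega$ and $\lambda=q$. The hull $\PH(G)$ consists of the functions on $\Omega$ that agree with an element of $G$ on each block of some finite partition. It contains all step functions, so it is uniformly dense in $\ell^\infty(\Omega)$. By Claim \ref{c:nodivision} it does not contain $\varphi$. Thus a uniformly complete lattice-group can have a compact minimal spectrum, lying at most two-to-one over its maximal spectrum, while its projectable hull is not uniformly complete.

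By Claim \ref{c:fibres}, the points $q(r\otimes u)$ form a closed copy $K$ of $\beta T$ in $X$, and all other points of $X$ have a single preimage in $\beta\Omega$. The limit of $\varphi$ along $r\otimes u$ is $a(t)$ if $r$ is principal at $t$, and is $0$ if $r$ is free. So $\varphi$ has the two cluster values $a(t)$ and $0$ at each $t\in T\seq K$, and has one cluster value at every other point. Hence $R(\varphi)=T$, which is dense and codense in $K$.
\end{example}

\begin{remark}\label{r:larson}
\emph{Every} set of rifts in this space is an $F$-space. To see this, let $R$ be the set of rifts of any bounded continuous function on a cozero set. It is $\sigma$-compact, being the union over $m\in\N$ of the closed sets where two cluster values differ by at least $1/m$. A rift lies in the closures of two disjoint cozero sets, so it has rank at least $2$, and therefore $R\seq K$. By Lemma \ref{l:vD}(a), the space $T$ is extremally disconnected, and hence so is $K\cong\beta T$. Two disjoint cozero sets of $R$ are $\sigma$-compact, and neither meets the closure of the other. By Lemma \ref{l:F} their closures in $K$ are disjoint, so they are completely separated. This justifies Remark \ref{r:conflict}.
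\end{remark}

\begin{example}\label{ex:everywhere}
Let $Y$ be any infinite compact $F$-space. By Lemma \ref{l:F}, the closure of a countably infinite discrete subset of $Y$ is a copy of $\beta\Omega$. Collapse this copy by means of the map $q$ of Section \ref{s:construction}. We obtain a compact Hausdorff space $X'$ that contains $X$ as a closed subspace and is an at most two-to-one image of $Y$. By Lemma \ref{l:rank}(b), its rank is at most $2$. The restriction map $\C(X')\to\C(X)$ is onto, so $\C(X)/P$ is also a quotient of $\C(X')$ by a prime ideal. Hence $X'$ is not an SV-space. Taking for $Y$ the connected $F$-space $\beta[0,\infty)\setminus[0,\infty)$, we get a connected counterexample.
\end{example}

\begin{example}\label{ex:sequence}
In the one-point compactification of $\N$, a set of rifts has at most one point. So conditions (iii) and (iv) of Theorem \ref{t:char} hold. But a bounded sequence with infinitely many cluster values is not patched from finitely many convergent sequences, and the space is not an SV-space. Its point at infinity has infinite rank. Together with Theorem \ref{t:main}, this shows that neither of the two conditions that characterise compact SV-spaces, finite rank and (iv), follows from the other.
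\end{example}

\end{document}
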